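\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\left[\left.\begin{matrix}#3\\#4\end{matrix}\right|#5\right]}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

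\title[Regulators of the Hesse curves of arbitrary degree]{Regulators of the Hesse curves of arbitrary degree and hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19F27, 33C20, 14D07}
\keywords{Regulators, Hesse cubic, Hypergeometric functions}

\begin{document}

\begin{abstract}
For every $N\ge3$ we study a family of plane curves of degree $N$ and genus $g$, which is the Hesse family when $N=3$. We construct $4g$ independent elements in its motivic cohomology and express their regulators by hypergeometric functions of one variable. If $N$ is odd and not divisible by $15$, these account for all the regulators in the family. For every $N$, we prove that $2g$ of the elements have a non-zero real regulator determinant on every smooth fiber.
\end{abstract}

\maketitle

\section{Introduction}

For a curve $C$ over a number field, the conjectures of Bloch \cite{Bl} and Beilinson \cite{Be} describe $L(C,2)$ by a determinant of regulators of elements in $K_2(C)$. To make use of them one has to find enough elements, to evaluate their regulators, and to show that the determinant does not vanish. Regulators have been evaluated by hypergeometric functions by Otsubo \cite{O}, Asakura \cite{A1,A2}, Golyshev--Kerr \cite{GK} and Nemoto--Yamauchi \cite{NY}, among others. Nemoto \cite[Theorem 1.1]{N} treated four elements on the Hesse cubic $x^3+y^3+z^3=3txyz$. One of his regulators is written with ${}_3F_2$, and the other three also involve two-variable Kamp\'e de F\'eriet functions. Graham--Horawa--Lack--Luo \cite{GHLL} passed from this family to universal elliptic curves of any level, where the regulators become Eichler integrals. In this paper we pass to any degree.

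Fix $N\ge3$. Let $D_N$ be the Dickson polynomial, defined by $D_N(p+q,pq)=p^N+q^N$. We call the plane curve
$$X_t\colon\quad x^N+y^N=D_N(z,txy)$$
the \emph{Hesse curve of degree $N$}. For $N=3$ it is the Hesse cubic, with $z$ replaced by $-z$. For $t\in S:=\C\setminus\mu_N$ it is smooth of genus $g=(N-1)(N-2)/2$. The fiber $X_0$ is the Fermat curve, and the fibers over $\mu_N$ are unions of $N$ lines. We consider the regulator map
$$r_\D\colon H^2_\M(X_t,\Q(2))\to\operatorname{Hom}(H_1(X_t(\C),\Z),\C/\Q(2))$$
and its imaginary part $r_\R$, the real regulator, which has values in $H^1(X_t(\C),\R)$. Let $\RR$ be the $\Q$-vector space of the functions $t\mapsto r_\D(\xi_t)$, where $\xi$ runs over \emph{all} of $H^2_\M(X_{\C(t)},\Q(2))$.

In Section 2 we define cycles $\gamma(s,\mu,\nu)$, for $s,\mu,\nu\in\mu_N$, which span $H_1(X_t(\C),\Q)$. In Section 3 we define elements
$$\xi_1(\alpha,\beta),\ \xi_2(\alpha,\beta),\ \xi_3(\alpha,\beta),\ \theta(\eta)\qquad(\alpha,\beta\in\mu_N,\ \eta^N=-1)$$
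of the motivic cohomology. With $\psi=\Gamma'/\Gamma$, put
\begin{align*}
G_{a,b}(\lambda)&=\log\lambda+\psi(1-a)+\psi(1-b)-2\psi(1)+ab\lambda\,\hyp43{a+1,b+1,1,1}{2,2,2}{\lambda},\\
\Phi(\alpha,\beta;\lambda)&=\sum_{j,k=1}^{N-1}\alpha^{-j}\beta^{-k}G_{\frac jN,\frac kN}(\lambda),\\
H_j(t)&=\frac{\Gamma(1-2a)}{a\,\Gamma(1-a)^2}\,t^j\,\hyp32{a,a,a}{2a,a+1}{t^N}\qquad\Bigl(a=\frac jN\ne\frac12\Bigr).
\end{align*}

\begin{thm}\label{thm:formula}
\begin{enumerate}
\item Let $\gamma=\gamma(s,\mu,\nu)$. The following hold modulo $\Q(2)$ for $t$ near $s$ on the segment $(0,s)$, and hence along any analytic continuation:
\begin{align*}
r_\D(\xi_1(\alpha,\beta)_t)(\gamma)&=2\pi i\Bigl(\Phi\bigl(\tfrac{\alpha s}\nu,\tfrac{\beta s}\mu;1-t^N\bigr)-\Phi\bigl(\alpha\mu,\beta\nu;1-t^N\bigr)\Bigr),\\
r_\D(\xi_2(\alpha,\beta)_t)(\gamma)&=2\pi i\Bigl(\Phi\bigl(\tfrac{\alpha\nu}s,\tfrac\beta\mu;1-t^{-N}\bigr)-\Phi\bigl(\tfrac\alpha\mu,\tfrac{\beta\nu}s;1-t^{-N}\bigr)\Bigr),\\
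r_\D(\xi_3(\alpha,\beta)_t)(\gamma)&=2\pi i\Bigl(\Phi\bigl(\tfrac\alpha\nu,\tfrac{\beta\mu}s;1-t^{-N}\bigr)-\Phi\bigl(\tfrac{\alpha\mu}s,\tfrac\beta\nu;1-t^{-N}\bigr)\Bigr),\\
r_\D(\theta(\eta)_t)(\gamma)&=\frac{2\pi i}{N^2}\sum_{\substack{0<j<N\\2j\ne N}}(\eta^j+\eta^{-j})\Bigl(\frac s{\mu\nu}\Bigr)^j\bigl(H_j(t/s)+H_{N-j}(t/s)\bigr).
\end{align*}
\item Let $\RR'\subset\RR$ be spanned by the regulators of the $\xi_1(\alpha,\beta)$, and $\RR''$ by those of the other elements. Then $\dim\RR'=\dim\RR''=2g$ and $\RR'\cap\RR''=0$.
\end{enumerate}
\end{thm}

The next theorem determines how far this list is from complete. Put $\varepsilon(N)=0$ for odd $N$, and $\varepsilon(N)=N-\gcd(N,4)$ for even $N$.

\begin{thm}\label{thm:rank}
If $N$ is not divisible by $6$, $10$ or $15$, then
$$\dim\RR=4g+\varepsilon(N).$$
In particular, if $N$ is odd and $15\nmid N$, then the regulator of any element of $H^2_\M(X_{\C(t)},\Q(2))$ is a rational linear combination of those in Theorem \ref{thm:formula}. For arbitrary $N$, the difference $\dim\RR-4g-\varepsilon(N)$ is non-negative and bounded by an absolute constant.
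\end{thm}

The third theorem is about individual fibers.

\begin{thm}\label{thm:fiber}
Let $\ell$ be the least prime factor of $N$, and put $K=\Q(\mu_{2N})$.
\begin{enumerate}
\item The map $r_\R\colon\RR'\otimes\R\to H^1(X_t(\C),\R)$ is an isomorphism for every $t\in S$. The same holds for $\RR''$ for every $t\ne0$, while $r_\R$ vanishes on $\RR''$ at $t=0$.
\item The real regulator of a non-zero element of $\RR$ vanishes for at most $N/\ell$ values of $t\in S$.
\item If $[K(t):K]>N/\ell$, then the elements of Theorem \ref{thm:formula} span a subspace of $H^2_\M(X_t,\Q(2))$ of dimension at least $4g$. When $N$ is prime, this applies to every $t\notin\Q(\mu_N)$.
\end{enumerate}
\end{thm}

Already for $N=3$ these theorems strengthen \cite[Theorem 1.1]{N}. The Kamp\'e de F\'eriet functions can be dispensed with, and the determinant computed numerically at $t=-2$ in \cite[Section 4.4]{N} is non-zero for all $t\ne0$ (Corollary \ref{cor:cubic}). For odd $N$, our elements also give elements on the Dwork hypersurface of degree $N$ (Section \ref{sec:dwork}).

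The starting point of the proofs is that $X_t$ has a double cover which is one of Asakura's hypergeometric curves in several different ways. The elements $\xi_1,\xi_2,\xi_3$ come from his Ross symbols, and the formula \eqref{eq:asakura} behind their regulators is due to him \cite[Theorem 1.1]{A2}. Theorems \ref{thm:rank} and \ref{thm:fiber} both rest on a count of zeros. On a rank two factor of the cohomology, all the zeros of a real regulator have indices of the same sign, so their number is the degree of the Hodge bundle (Proposition \ref{ppn:count}). The symmetry of the family forces a zero at $0$ or $\infty$. If its multiplicity equals that degree, there is no other zero. If it exceeds the degree, the element cannot exist.

A similar index count, for sections of elliptic surfaces, appears in Ulmer--Urz\'ua \cite{UU}. The obstruction to further elements in Theorem \ref{thm:rank} is a $K_1$-regulator of the kind studied by Asakura--Otsubo \cite{AO}, although we do not use their results. At $t=0$, the first assertion of Theorem \ref{thm:fiber} (i) is essentially Otsubo's non-vanishing theorem for Fermat curves \cite{O}. When $6$, $10$ or $15$ divides $N$, finitely many characters, coming from the polyhedral groups, escape our method, and we do not determine $\dim\RR$ exactly.

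\section{Periods of the Hesse curve of degree $N$}

Put $S^*=S\setminus\{0\}$ and $\Sigma=\mu_N\cup\{0,\infty\}$. For $t\in S^*$, let $Y_t\subset\PP^1\times\PP^1$ be the smooth curve
\begin{equation}\label{eq:Y}
(1-u^N)(1-v^N)=1-t^N.
\end{equation}
This equation is equivalent to each of
\begin{equation}\label{eq:Y2}
(1-u^{-N})(1-(v/t)^N)=1-t^{-N},\qquad(1-(u/t)^N)(1-v^{-N})=1-t^{-N}.
\end{equation}
The map $\varpi(u,v)=[u:v:uv+t]$ is the quotient of $\PP^1\times\PP^1$ by the involution $\iota(u,v)=(t/v,t/u)$. Since $D_N(uv+t,tuv)=(uv)^N+t^N$, we have $Y_t=\varpi^{-1}(X_t)$. Hence $X_t=Y_t/\iota$, and $X_t$ is smooth.

The group $\mu_N^3$ acts on the family $Y$ by scaling $u,v,t$. We say that a form or a section is \emph{of type} $(j,k,m)\in(\Z/N\Z)^3$ if it transforms like $u^{-j}v^{-k}t^m$. The subgroup $\mu_N^2$ acts on each fiber. Let $V_{j,k}$ be the local system on $S^*$ formed by the classes in $H^1(Y_t(\C),\C)$ which transform like $u^{-j}v^{-k}$.

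\begin{dfn}
For $0<j,k<N$, put $\omega_{j,k}=u^{-j}v^{-k}\,d\log(1-u^N)$.
\end{dfn}

\begin{ppn}\label{ppn:forms}
\begin{enumerate}
\item We have $H^1(Y_t(\C),\C)=\bigoplus_{0<j,k<N}V_{j,k}$. Each $V_{j,k}$ has rank two, and $F^1V_{j,k}$ is generated by $\omega_{j,k}$.
\item We have $\iota^*\omega_{j,k}=-t^{N-j-k}\omega_{N-k,N-j}$.
\end{enumerate}
\end{ppn}

\begin{proof}
By adjunction, the $\omega_{j,k}$ form a basis of the holomorphic forms on the curve $Y_t$ of bidegree $(N,N)$. This gives (i). For any function $w$,
\begin{equation}\label{eq:inv}
d\log(1-w^{-N})=w^{-N}d\log(1-w^N).
\end{equation}
Together with \eqref{eq:Y2}, this gives $d\log(1-(t/v)^N)=-(t/uv)^Nd\log(1-u^N)$ on $Y_t$, and (ii) follows.
\end{proof}

For $s\in\mu_N$, the singular points of $Y_s$ are the nodes $(\mu,\nu)\in\mu_N^2$. Let $t$ be close to $s$ and put $\lambda=1-t^N$. The vanishing cycle $\delta(s,\mu,\nu)$ is given by
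\begin{equation}\label{eq:cycle}
u=\mu(1-\sigma)^{1/N},\qquad v=\nu(1-\lambda/\sigma)^{1/N},
\end{equation}
where $\sigma$ runs counterclockwise over a small circle of radius much larger than $|\lambda|$. Thus $u$ turns positively around $\mu$, and $v$ turns negatively around $\nu$. It follows that
\begin{equation}\label{eq:iotacycle}
\iota_*\delta(s,\mu,\nu)=-\delta(s,s/\nu,s/\mu).
\end{equation}
We put $\gamma(s,\mu,\nu)=\varpi_*\delta(s,\mu,\nu)$, and transport this cycle to the disc $|t|<1$.

\begin{ppn}\label{ppn:period}
Put $a=j/N$ and $b=k/N$.
\begin{enumerate}
\item \textup{(cf.\ \cite{A2})} We have
$$\int_{\delta(s,\mu,\nu)}\omega_{j,k}=2\pi i\,\mu^{-j}\nu^{-k}\,\hyp21{a,b}{1}{1-t^N}.$$
Pairing with $\omega_{j,k}$ identifies the dual of $V_{j,k}$ with the solutions of the corresponding hypergeometric equation.
\item The monodromy of $V_{j,k}$ is unipotent at every point of $\Sigma$. It is trivial at $0$ if $j+k\ne N$, and at $\infty$ if $j\ne k$.
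\item Let $\LL_{j,k}$ be the canonical extension of $F^1V_{j,k}$ to $\PP^1$. As a section of $\LL_{j,k}$, the form $\omega_{j,k}$ has the divisor
$$\min(j,k)\,[\infty]-\max(0,j+k-N)\,[0].$$
Hence $\LL_{j,k}$ has degree $d_{j,k}:=\min(j,k,N-j,N-k)$.
\end{enumerate}
\end{ppn}

\begin{proof}
On the cycle, $\omega_{j,k}=\mu^{-j}\nu^{-k}(1-\sigma)^{-a}(1-\lambda/\sigma)^{-b}d\sigma/\sigma$, and the formula follows by expanding. The family $Y$ is pulled back from the $t^N$-line. There the hypergeometric equation is irreducible because $a,b\notin\Z$, so every solution is a period. Both spaces have dimension two, which proves (i).

On the $t^N$-line the local exponents are $0,\,1-a-b$ at $0$; $\ 0,\,0$ at $1$; and $a,\,b$ at $\infty$. They become integers on the $t$-line, and no logarithm occurs when the two exponents on the $t^N$-line are distinct modulo $\Z$. This proves (ii). The order of a section of the canonical extension is the least exponent of its periods, and $\omega_{j,k}$ has no zero on $S^*$. This proves (iii).
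\end{proof}

\begin{lem}\label{lem:flat}
Let $c$ be a non-zero single-valued flat section of type $(j,k,m)$ on a punctured neighborhood of $P$. If $P=0$, then $m\equiv0$ or $j+k$. If $P=\infty$, then $m\equiv j$ or $k$. In particular, $V_{j,k}$ has no non-zero flat section on $S^*$.
\end{lem}

\begin{proof}
By Proposition \ref{ppn:period} (i), the cup product of $c$ with $\omega_{N-j,N-k}$ is a non-zero solution of the equation with parameters $1-a$, $1-b$. It is $t^m$ times a single-valued function of $t^N$. Comparing with the local exponents gives the congruences. The conditions at $0$ and $\infty$ are incompatible because $j,k\not\equiv0$.
\end{proof}

\begin{cor}
For $|t|<1$, the cycles $\gamma(s,\mu,\nu)$ span $H_1(X_t(\C),\Q)$.
\end{cor}

\begin{proof}
By the Picard--Lefschetz formula on $Y$, a cohomology class which kills all of them is invariant around every $s\in\mu_N$. It is then a flat section on $S$, and so it is zero by Lemma \ref{lem:flat}.
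\end{proof}

\section{Construction of elements in motivic cohomology}

\subsection{Motivic cohomology of the generic fiber}

For $C=X$ or $Y$, put $\K_C=H^2_\M(C_{\C(t)},\Q(2))$. This is the subspace of $K_2\otimes\Q$ of the function field on which the tame symbols at the closed points of $C_{\C(t)}$ vanish. The tame symbol of $\xi\in\K_C$ along a smooth fiber $C_{t_0}$ has trivial divisor, so it is a constant. After correcting $\xi$ by an element of $K_2(\C(t))\otimes\Q$, which does not change the regulators, we can restrict it to $C_{t_0}$. Hence $r_\D(\xi_t)$ is defined on every smooth fiber. For a symbol, it is given by Beilinson's formula
\begin{equation}\label{eq:beilinson}
r_\D(\{f_1,f_2\})(\gamma)=\int_\gamma\log f_1\,\frac{df_2}{f_2}-\log f_2(O)\int_\gamma\frac{df_1}{f_1},
\end{equation}
where $O$ is the base point of the loop $\gamma$.

Put $\dlog\{f_1,f_2\}=d\log f_1\wedge d\log f_2$. For $\xi\in\K_C$ we have $\dlog\xi=dt\wedge\varphi$ with $\varphi$ holomorphic on the generic fiber. We regard $\dlog\xi$ as a $1$-form on the base with values in $F^1H^1$. We use three known facts.

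\begin{lem}\label{lem:known}
\begin{enumerate}
\item We have $\frac{d}{dt}r_\D(\xi_t)(\gamma)=\int_\gamma\varphi$.
\item For $\xi\in\K_Y$, the form $\dlog\xi$ is a section of $\bigoplus\LL_{j,k}\otimes\Omega^1_{\PP^1}(\log\Sigma)$.
\item The natural map from $\dlog(\K_Y)\otimes_\Q\C$ to the space of $2$-forms is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is \cite[Proposition 3.1]{A1}. The form $\dlog\xi$ has logarithmic poles on a semistable model after a base change. On such a model, the direct image of the relative logarithmic $1$-forms is the canonical extension of $F^1$ \cite{St}. Since the monodromy is unipotent, this extension commutes with base change, and (ii) follows. Logarithmic forms on a smooth open surface $U$ inject into $H^2(U,\C)$ \cite[3.2.13]{De}, and the classes of the forms $\dlog\xi$ lie in $H^2(U,\Q(2))$. This gives (iii).
\end{proof}

If $\dlog\xi=0$, then $r_\D(\xi_t)$ is a flat section of $H^1(C_t(\C),\Q)\otimes\C/\Q(2)$, hence zero by Lemma \ref{lem:flat}. Therefore the regulator and $\dlog$ determine each other, and we identify $\RR$ with $\dlog(\varpi^*\K_X)$.

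\subsection{The elements}

For $\alpha\in\mu_N$, put $f_\alpha(u)=(1-\alpha u)^N/(1-u^N)$.

\begin{dfn}
For $\alpha,\beta\in\mu_N$, we define
\begin{gather*}
e_1(\alpha,\beta)=\{f_\alpha(u),f_\beta(v)\},\\
e_2(\alpha,\beta)=\{f_\alpha(1/u),f_\beta(v/t)\},\qquad e_3(\alpha,\beta)=\{f_\alpha(u/t),f_\beta(1/v)\}
\end{gather*}
in $\K_Y$, and put $\xi_n(\alpha,\beta)=\varpi_*e_n(\alpha,\beta)\in\K_X$. For $\eta^N=-1$, we define
$$\theta(\eta)=\Bigl\{\frac xy,\ \frac{z^2}{xy}-(2+\eta+\eta^{-1})t\Bigr\}\in\K_X.$$
\end{dfn}

Let us check that the tame symbols are torsion. At a zero or a pole of $f_\alpha(u)$ we have $v=\infty$ and $f_\beta(v)=\pm1$, and the same holds with $u$ and $v$ exchanged. This settles $e_1$, and also $e_2,e_3$ by \eqref{eq:Y2}. The tame symbols of $\theta(\eta)$ at $x=0$ and $y=0$ are, up to sign, powers of $y/z$ and $x/z$, which are roots of unity there. The second entry of $\varpi^*\theta(\eta)$ is $(uv-\eta t)(uv-\eta^{-1}t)/uv$, and at its zeros $x^N+y^N=0$.

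If $N=2M$ is even, there are further elements. Put $T=t^M$, $W=v^M$ and $Q=T/u^N$, and for $\alpha\in\mu_M$ define
$$e_4(\alpha)=\Bigl\{\frac{(1-\alpha t/u^2)^M}{1-Q},\ p\Bigr\},\qquad p=\frac{(W-1)(W-T)}{(W+1)(W+T)}.$$
The zeros and poles of $p$ lie on $u=0,\infty$, where the first entry is $\pm1$. Those of the first entry lie on $Q=1$, where $W^2=-T$ and $p=-1$. Hence $e_4(\alpha)\in\K_Y$.

\subsection{The dlog map}

For $m\in\Z$, put
$$\Omega_{j,k,m}=\frac{Nt^m}{1-t^N}\,\frac{dt}t\wedge\omega_{j,k},\qquad\Theta_j=\Omega_{j,j,j}-\Omega_{j,j,j+N}.$$
The form $\Omega_{j,k,m}$ is of type $(j,k,m)$, and
\begin{equation}\label{eq:iotaOmega}
\iota^*\Omega_{j,k,m}=-\Omega_{N-k,\,N-j,\,m+N-j-k}.
\end{equation}
For a meromorphic $1$-form $\Omega$ with values in a vector bundle on $\PP^1$, put $n_P(\Omega)=1+\ord_P\Omega$. By Proposition \ref{ppn:period} (iii),
\begin{equation}\label{eq:orders}
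n_0(\Omega_{j,k,m})=m-\max(0,j+k-N),\qquad n_\infty(\Omega_{j,k,m})=N+\min(j,k)-m.
\end{equation}
The $\Omega_{j,k,m}$ with $n_0,n_\infty\ge0$ form a basis of the sections of $\LL_{j,k}\otimes\Omega^1_{\PP^1}(\log\Sigma)$.

\begin{ppn}\label{ppn:dlog}
With $j$ and $k$ running from $1$ to $N-1$, we have
\begin{align*}
\dlog e_1(\alpha,\beta)&=\sum\alpha^{-j}\beta^{-k}\Omega_{j,k,N},&
\dlog e_2(\alpha,\beta)&=\sum\alpha^{j}\beta^{-k}\Omega_{j,k,k},\\
\dlog e_3(\alpha,\beta)&=\sum\alpha^{-j}\beta^{k}\Omega_{j,k,j},&
\dlog\varpi^*\theta(\eta)&=N^{-2}\sum(\eta^j+\eta^{-j})\Theta_j.
\end{align*}
If $N=2M$, then
$$\dlog e_4(\alpha)=\frac12\sum_{l=1}^{M-1}\alpha^l\bigl(\Omega_{2l,M,l}+2\Omega_{2l,M,l+M}+\Omega_{2l,M,l+N}\bigr).$$
\end{ppn}

\begin{proof}
We have
\begin{equation}\label{eq:dlogf}
d\log f_\alpha(u)=\sum_{j=1}^{N-1}(\alpha u)^{-j}\,d\log(1-u^N).
\end{equation}
The first formula follows from this and \eqref{eq:Y}. The next two follow in the same way from \eqref{eq:Y2} and \eqref{eq:inv}.

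For $\theta(\eta)$, put $P=u/v$ and $r=t/uv$. Then \eqref{eq:Y} reads $u^{-N}+v^{-N}=1+r^N$, which implies $P^N+2+P^{-N}=t^N(r^N+2+r^{-N})$. Hence
\begin{align*}
d\log P&\equiv N^{-1}(1-r^N)\,d\log(1-u^N)\pmod{dt},\\
d\log r&\equiv\frac{1+r^N}{1-r^N}\,\frac{dt}t\pmod{dP}.
\end{align*}
The second entry is $t(1-\eta r)(1-\eta^{-1}r)/r$. Modulo $dP$, its logarithmic derivative is
$$\Bigl(1-\frac{1-r^2}{(1-\eta r)(1-\eta^{-1}r)}\cdot\frac{1+r^N}{1-r^N}\Bigr)\frac{dt}t=-\frac{\sum_j(\eta^j+\eta^{-j})r^j}{1-r^N}\,\frac{dt}t.$$
This gives the fourth formula.

For $e_4$, the relation $W^2=(T^2-u^N)/(1-u^N)$ gives
$$\frac{(1+p)^2}{4p}=\frac T{(1-T)^2}\cdot\frac{(1-Q)^2}Q,\qquad\frac{p+1}{p-1}=\frac{u^N(1-Q)}{W(1-u^N)}.$$
Differentiating the first identity logarithmically and using the second, we get
$$\frac{dQ}Q\wedge\frac{dp}p=\frac{1-Q}W\cdot\frac{1+T}{1-T}\ d\log(1-u^N)\wedge\frac{dT}T.$$
The first entry of $e_4(\alpha)$ has the logarithmic derivative $-\sum_l(\alpha t/u^2)^l\,dQ/(Q(1-Q))$, and the last formula follows.
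\end{proof}

Let $\Lambda$ be the direct summand of the $\Q[\mu_N^3]$-module $\dlog\K_Y$ formed by the components with $j+k\ne N$. There are $2g$ such pairs $(j,k)$. By \eqref{eq:iotaOmega}, $\iota^*$ permutes these components without fixing any, and acts by $-1$ on the others. Since $\varpi^*\varpi_*=1+\iota^*$, we have
\begin{equation}\label{eq:half}
\RR=\Lambda^\iota,\qquad\dim\RR=\tfrac12\dim\Lambda.
\end{equation}
From now on we assume $j+k\ne N$ whenever we speak of a component of $\Lambda$. By Proposition \ref{ppn:dlog} and \eqref{eq:iotaOmega}, $\Lambda\otimes\C$ contains the $\iota^*$-stable subspaces
$$\Lambda'=\langle\Omega_{j,k,N},\ \Omega_{j,k,j+k}\rangle_\C,\qquad\Lambda''=\langle\Omega_{j,k,j},\ \Omega_{j,k,k},\ \Theta_j\ (2j\ne N)\rangle_\C.$$
Each has dimension two in every component $(j,k)$, and $\Lambda'\cap\Lambda''=0$.

\section{Computation of regulators}

\subsection{Regulator formulas}

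\begin{proof}[Proof of Theorem \ref{thm:formula}]
(i) Put
$$E_a(\sigma)=\psi(1-a)-\psi(1)+\sum_{n\ge1}\frac{(a)_n}{n\cdot n!}\sigma^n.$$
Since $\int_0^1((1-x)^{-a}-1)\,dx/x=\psi(1)-\psi(1-a)$, we have
$$\int_1^\sigma(1-x)^{-a}\frac{dx}x=\log\sigma+E_a(\sigma).$$
Integrate \eqref{eq:dlogf} from $u=0$, where $f_\alpha=1$. In the coordinate \eqref{eq:cycle} we obtain $f_\alpha(u)=\sigma^{A_1}\exp F_1(\sigma)$, where
$$A_1=\sum_j(\alpha\mu)^{-j}\in\Z,\qquad F_1=\sum_j(\alpha\mu)^{-j}E_{j/N}.$$
Likewise $f_\beta(v)=(\lambda/\sigma)^{A_2}\exp F_2(\lambda/\sigma)$, with $\beta\nu$ in place of $\alpha\mu$. By \eqref{eq:beilinson} and bilinearity, the regulator of $e_1(\alpha,\beta)$ on $\delta=\delta(s,\mu,\nu)$ is
$$-2\pi i\bigl(A_1A_2\log\lambda+A_2F_1(0)+A_1F_2(0)\bigr)+\oint F_1(\sigma)\,dF_2(\lambda/\sigma).$$
As $\oint E_a(\sigma)\,dE_b(\lambda/\sigma)=-2\pi i\sum_{n\ge1}\frac{(a)_n(b)_n}{n\cdot n!^2}\lambda^n$, this says that
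\begin{equation}\label{eq:asakura}
r_\D(e_1(\alpha,\beta)_t)(\delta)=-2\pi i\,\Phi(\alpha\mu,\beta\nu;1-t^N).
\end{equation}
In the coordinates $(1/u,v/t)$ and $(u/t,1/v)$, the cycle $\delta$ is the positively oriented vanishing cycle at $(1/\mu,\nu/s)$ and $(\mu/s,1/\nu)$ respectively. So \eqref{eq:asakura} holds for $e_2$ and $e_3$, with these nodes and with $1-t^{-N}$. Now $r_\D(\varpi_*e)(\varpi_*\delta)=r_\D(e)(\delta+\iota_*\delta)$, and \eqref{eq:iotacycle} gives the first three formulas.

At $t=0$ we have $\theta(\eta)_0=-2\{x/z,y/z\}=0$, because $(x/z)^N+(y/z)^N=1$. By Lemma \ref{lem:known} (i) and Propositions \ref{ppn:dlog} and \ref{ppn:period},
$$r_\D(\theta(\eta)_t)(\gamma)=\frac{2\pi i}N\sum_j(\eta^j+\eta^{-j})(\mu\nu)^{-j}\int_0^tt^{j-1}\hyp21{a,a}{1}{1-t^N}dt,$$
where $a=j/N$. A term with $2j=N$ has coefficient zero. For the other terms we use the connection formula
\begin{equation}\label{eq:connection}
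w^a\,\hyp21{a,a}{1}{1-w}=\sum_{c\in\{a,1-a\}}\frac{\Gamma(1-2c)}{\Gamma(1-c)^2}\,w^c\,\hyp21{c,c}{2c}{w}
\end{equation}
for $0<w<1$. It shows that the integral equals $N^{-1}s^j(H_j(t/s)+H_{N-j}(t/s))$.

(ii) We have $\sum(\eta^j+\eta^{-j})\Theta_j=\sum\eta^j(1+\iota^*)\Theta_j$. Fourier inversion in $\alpha,\beta,\eta$ in Proposition \ref{ppn:dlog} therefore gives $\RR'\otimes\C=(\Lambda')^\iota$ and $\RR''\otimes\C=(\Lambda'')^\iota$. Both have dimension $2g$, and their intersection is zero.
\end{proof}

\subsection{Zeros of the real regulator}

Let $\mathbb V$ be a polarized real variation of Hodge structure of rank two and type $\{(1,0),(0,1)\}$ on $\PP^1\setminus\Sigma$, with unipotent local monodromy. Let $\LL$ be the canonical extension of $F^1$. Suppose that $R$ is a single-valued real $C^\infty$ section of $\mathbb V$ such that
$$\nabla R=\im\Omega,\qquad0\ne\Omega\in H^0(\PP^1,\LL\otimes\Omega^1_{\PP^1}(\log\Sigma)).$$
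If $P\in\PP^1$ and $n_P(\Omega)>0$, then $R(P):=R-\im\int_P^t\Omega$ is a single-valued flat section on a punctured neighborhood of $P$. We call $P$ a \emph{zero} of $R$ if $n_P(\Omega)>0$ and $R(P)=0$. For $P\notin\Sigma$ this is the usual notion.

\begin{ppn}\label{ppn:count}
We have $n_P(\Omega)>0$ at every point $P$ with trivial monodromy, and
$$\sum_{P\colon\text{\rm zero of }R}n_P(\Omega)=\deg\LL.$$
\end{ppn}

\begin{proof}
The polarization defines a $C^\infty$ section $\langle R,\cdot\rangle$ of $\LL^{-1}$ outside $\Sigma$. Since $R$ is real, this section vanishes exactly where $R$ does. We show that, for every $P\in\PP^1$, it does not vanish on a punctured neighborhood of $P$, and that its winding number there is $-n_P(\Omega)$ if $P$ is a zero and $0$ otherwise. This suffices, because the winding numbers add up to $\deg\LL^{-1}$.

Near $P$, choose a generator $\omega=b_1+\tau b_2$ of $\LL$, where $b_1,b_2$ is a real flat basis and $\im\tau>0$. Rescaling the polarization does not affect winding numbers, so we assume $\langle b_1,b_2\rangle=1$. Let $q$ be a local coordinate at $P$. If the monodromy is trivial, then $\tau$ is holomorphic at $P$ and $\im\tau(P)>0$. If not, we can arrange that $b_2$ is invariant and $q=e^{2\pi i\tau}$. Put $n=n_P(\Omega)$ and $\phi=\langle R,\omega\rangle$, and write
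$$\Omega=f(q)\,\omega\,\frac{dq}q,\qquad f(q)=cq^n+\cdots,\quad c\ne0.$$

Suppose $n>0$. Then $\int_P^t\Omega=A\omega+Bb_2$, where $A$ and $B$ are the holomorphic functions vanishing at $P$ with $dA=f\,dq/q$ and $dB=-A\,d\tau$. Hence
$$\phi=\langle R(P),\omega\rangle-\overline A\,\im\tau-\im B.$$
If the monodromy is trivial, then $B=O(q^{n+1})$. If not, then $B=O(q^n)$ and $\im\tau\to\infty$. In both cases $B=o(|A|\im\tau)$. So if $R(P)=0$, the winding number of $\phi$ is that of $\overline A$, which is $-n$. If $R(P)\ne0$, then $\phi$ has a non-zero limit at $P$, and the winding number is $0$. For non-trivial monodromy we use here that $R(P)\in\R b_2$.

Suppose $n=0$, and put $c'=2\pi ic$. If the monodromy were trivial, then $R$ would change by $\im(c'\omega(P))\ne0$ around $P$, which is impossible. Hence $q=e^{2\pi i\tau}$, and on the strip $0\le\re\tau\le1$ we have
$$R=\im(c'\tau)\,b_1+\tfrac12\im(c'\tau^2)\,b_2+O(1)$$
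in the flat basis. Therefore
$$\phi=\bigl(i\re c'+\tfrac12\im c'\bigr)(\im\tau)^2+O(\im\tau),$$
and the winding number is $0$.
\end{proof}

We apply this to $Y$. To each $\Omega\in\Lambda\otimes\R$ there corresponds a real regulator $R$, a section of $H^1(Y_t(\C),\R)$ with $\nabla R=\im\Omega$ by Lemma \ref{lem:known} (i). The assignment $\Omega\mapsto R$ is $\mu_N^3$-equivariant. We define $R(P)$ and the zeros of $R$ as above.

\begin{cor}\label{cor:count}
Let $\Omega\in\Lambda\otimes\R$ have a non-zero component in $V_{j,k}$.
\begin{enumerate}
\item This component has $n_0>0$, and also $n_\infty>0$ if $j\ne k$.
\item The sum of $n_P(\Omega)$ over the zeros $P\in\PP^1$ of $R$ is at most $d_{j,k}$.
\end{enumerate}
\end{cor}

\begin{proof}
The involution $(u,v)\mapsto(t/u,t/v)$ exchanges $V_{j,k}$ with its complex conjugate $V_{N-j,N-k}$, and these are distinct since $j+k\ne N$. Its two eigenspaces in the real part of $V_{j,k}\oplus V_{N-j,N-k}$ are thus real variations of rank two. After complexification, both are isomorphic to $V_{j,k}$ with its filtration. Apply Proposition \ref{ppn:count} to the non-zero projections of $\Omega$ to these eigenspaces. A projection preserves zeros and does not decrease $n_P$.
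\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
(i) Take a non-zero element of $\RR'\otimes\R$. Let $\Omega\in\Lambda\otimes\R$ be a non-zero projection of it to some $V_{j,k}\oplus V_{N-j,N-k}$, and let $R$ be the real regulator of $\Omega$. Then $\Omega\in\Lambda'$. By \eqref{eq:orders},
$$n_\infty(\Omega_{j,k,N})=\min(j,k),\qquad n_\infty(\Omega_{j,k,j+k})=N-\max(j,k).$$
The same holds for the conjugate pair, and so $n_\infty(\Omega)\ge d_{j,k}$. By equivariance, $R(\infty)$ is a sum of flat sections of the types occurring in $\Lambda'$. These vanish by Lemma \ref{lem:flat}. Hence $\infty$ is a zero of $R$, and by Corollary \ref{cor:count} there is no other. Therefore $r_\R$ is injective on $\RR'\otimes\R$ for every $t\in S$, including $t=0$, and it is bijective by dimension.

For $\RR''$ we exchange the roles of $0$ and $\infty$. The forms $\Omega_{j,k,m}$ in $\Lambda''$ have $m\ge\min(j,k)$, that is, $n_0\ge d_{j,k}$. They have $m\equiv j$ or $k$, so $R(0)=0$ by Lemma \ref{lem:flat}. Thus $0$ is a zero, and there is no other.

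(ii) Let $\Omega\in\RR$ have a non-zero component in $V_{j,k}$. Since $\Omega$ is a vector in the $\Q[\mu_N^2]$-module $\Lambda$, its component in $V_{hj,hk}$ is non-zero for every $h\in(\Z/N\Z)^*$. So we may assume that $j$ divides $N$. Then $d_{j,k}\le j\le N/\ell$, and Corollary \ref{cor:count} applies.

(iii) Choose $4g$ of our elements whose regulators form a basis of $\RR'\oplus\RR''$. Let $\xi$ be a non-trivial rational combination of them, and suppose that $\xi_t=0$. As $\xi$ is defined over $K$, we have $\xi_{\sigma(t)}=0$ for all $\sigma\in\operatorname{Aut}(\C/K)$. By (ii), $t$ has at most $N/\ell$ conjugates over $K$.
\end{proof}

\subsection{The space of all regulators}

Let $w=(w_1,\dots,w_4)$ be a quadruple of non-zero elements of $\Z/N\Z$ with sum zero. Put $|w|=\sum\langle w_n/N\rangle\in\{1,2,3\}$, where $\langle\cdot\rangle$ is the fractional part, so that $|w|+|-w|=4$. We call $w$ \emph{exceptional} if $|hw|\ne2$ for all $h\in(\Z/N\Z)^*$. We call $w$ \emph{dihedral} if $N=2M$ and $w$ is a permutation of some $(c,c,M-c,M-c)$.

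\begin{lem}\label{lem:schwarz}
If $w$ is exceptional and not dihedral, then $120w=0$, and $N$ is divisible by $6$, $10$ or $15$.
\end{lem}

\begin{proof}
If $|w|=1$ or $3$, then the pairs $\{w_1,-w_4\}$ and $\{0,w_1+w_2\}$ interlace on the circle $\R/N\Z$. By Beukers--Heckman \cite[Proposition 3.3, Theorem 4.8]{BH}, a hypergeometric group is irreducible and finite if its parameters are roots of unity which interlace under every Galois conjugation. So the group of rank two attached to these pairs has a finite non-cyclic image in $\mathrm{PGL}_2(\C)$. This image is generated by three elements with product $1$, whose orders are those of $w_1+w_2$, $w_1+w_4$ and $w_2+w_4$ in $\Z/N\Z$.

If the image is a dihedral group, then two of these orders are $2$, and $w$ is dihedral. Otherwise the image is $A_4$, $S_4$ or $A_5$. Then the orders are at most $5$, and $120w=0$.

Suppose that $N$ is divisible by at most one of $2,3,5$. Then the three orders are powers of one prime $l$. We cannot have $l=2$. Indeed, in $A_4$ and $A_5$ the generators would be involutions, which generate a dihedral group. In $S_4$, their images in $S_3$ would have order at most $2$ and product $1$, and could not generate $S_3$. So $l=3$ or $5$, $N$ is odd, and $lw=0$. Replacing $w$ by $-w$ if necessary, we have $|w|=1$. This forces $l=5$ and $w=\frac N5(1,1,1,2)$ up to order. But then $|hw|=2$ for $h\equiv2\pmod5$, a contradiction.
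\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
For a type $\chi=(j,k,m)$, let $\Lambda_\chi$ be the corresponding eigenspace of $\Lambda\otimes\C$. Since $\Lambda$ is a rational representation, $\dim\Lambda_{h\chi}=\dim\Lambda_\chi$ for $h\in(\Z/N\Z)^*$. Put
$$w=w(\chi)=(m,\ m-j-k,\ j-m,\ k-m)\in(\Z/N\Z)^4.$$
The map $\chi\mapsto w(\chi)$ is linear and injective.

Take for $m$ the least representative with $m>\max(0,j+k-N)$. By Lemma \ref{lem:known}, \eqref{eq:orders} and Corollary \ref{cor:count} (i), $\Lambda_\chi$ is contained in the span of the $\Omega_{j,k,m'}$ with
\begin{equation}\label{eq:range}
m'\equiv m,\qquad m\le m'\le N+\min(j,k),
\end{equation}
where equality on the right is allowed only if $j=k$. If $m<\min(j,k)$, then $m$, $N+m-j-k$, $j-m$, $k-m$ are positive integers with sum $N$. Thus
\begin{equation}\label{eq:small}
m<\min(j,k)\quad\Longrightarrow\quad w\text{ has no zero entry and }|w|=1.
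\end{equation}

First suppose that $w$ has a zero entry, that is, $m\equiv0$, $j+k$, $j$ or $k$. By \eqref{eq:small}, there is only one $m'$ in \eqref{eq:range}, except when $m=j=k$, where there are two. So the sum of these $\Lambda_\chi$ is $\Lambda'\oplus\Lambda''$, of dimension $8g$.

Next suppose that $w$ has no zero entry. If $|w|\ge2$, then $m>\min(j,k)$ by \eqref{eq:small}. Hence $\Lambda_\chi\subset\C\,\Omega_{j,k,m}$ and $n_0(\Omega_{j,k,m})>d_{j,k}$. This applies to at least one of $\pm\chi$, so $\dim\Lambda_\chi\le1$ in all cases.

If $|w|=2$, it applies to both. Suppose then that $\Lambda_\chi\ne0$, and take a non-zero $\Omega\in\Lambda\otimes\R$ lying in $\Lambda_\chi\oplus\Lambda_{-\chi}$. We have $n_0(\Omega)>d_{j,k}$. Since $m\not\equiv0,j+k$, Lemma \ref{lem:flat} shows that $0$ is a zero of the real regulator of $\Omega$. This contradicts Corollary \ref{cor:count} (ii). Applying this to all the $h\chi$, we conclude that $\Lambda_\chi=0$ unless $w$ is exceptional.

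Finally suppose that $N=2M$ and that $w$ is dihedral. As $j+k\ne N$, we have $w_1\ne w_2$, so $w_2=M-m$ and $\{w_3,w_4\}=\{m,M-m\}$. Hence $\chi=(2m,M,m)$ or $(M,2m,m)$, with $4m\not\equiv0$. There are $2\varepsilon(N)$ such types. By Proposition \ref{ppn:dlog}, each of them occurs in $\dlog e_4(1)$ or in its image under $u\leftrightarrow v$, and so $\dim\Lambda_\chi=1$.

Therefore $\dim\Lambda-8g-2\varepsilon(N)$ is non-negative, and is at most the number of exceptional quadruples which are not dihedral. By Lemma \ref{lem:schwarz}, this number is bounded independently of $N$, and is zero unless $6$, $10$ or $15$ divides $N$. The theorem follows from \eqref{eq:half}.
\end{proof}

\subsection{The cubic case}

Let $N=3$ and $\zeta=e^{2\pi i/3}$. We use the elements $\xi(\zeta)$, $\xi(\rho z)$ $(z\in\mu_3)$ and $\xi_{\rm Hes}=\frac13\sum_z\xi(\rho z)$, the form $\omega$ and the cycle $B$ of \cite{N}. By \cite[Proposition 3.7]{N},
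\begin{equation}\label{eq:nemoto}
\dlog\xi(\zeta)=\frac{3\sqrt3\,i}{1-t^3}\,dt\wedge\omega,\qquad\dlog\xi(\rho z)=\frac{(1-z^2t)^3}{1-t^3}\,dt\wedge\omega.
\end{equation}
These four forms are independent, so they form a basis of $\RR=\RR'\oplus\RR''$. Theorem \ref{thm:formula} therefore gives their regulators on all cycles by functions of one variable. We write out the result for $B$.

\begin{cor}\label{cor:cubic}
\begin{enumerate}
\item Modulo $\Q(2)$, we have
\begin{align*}
r_\D(\xi(\zeta)_t)(B)&=-2\pi i\,G_{\frac13,\frac23}(1-t^{-3}),\\
r_\D(\xi(\rho z)_t)(B)&=\frac{2\pi}{\sqrt3}\Bigl(\frac{H_1(t)+H_2(t)}3+z^2G_{\frac23,\frac23}(1-t^3)-z\,G_{\frac13,\frac13}(1-t^3)\Bigr).
\end{align*}
\item For every $t\in S\setminus\{0\}$, the real regulators of $\xi(\zeta)_t$ and $\xi_{{\rm Hes},t}$ form a basis of $H^1(X_t(\C),\R)$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $F={}_2F_1(\frac13,\frac13;1;1-t^3)$. The period formula \cite[Theorem 2.3]{N} and \eqref{eq:connection} give $\int_B\omega=\frac{2\pi}{\sqrt3}F$. So $B$ is invariant around $t=1$, and is a rational multiple of some $\gamma(1,\mu,\nu)$. In Theorem \ref{thm:formula} (i), the terms with $j+k=N$ cancel in the first formula, and those with $j=k$ cancel in the next two. Hence the value on $B$ of any element of $\RR$ is congruent to a linear combination of
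$$H_1(t)+H_2(t),\quad G_{\frac13,\frac23}(1-t^{-3}),\quad G_{\frac23,\frac23}(1-t^3),\quad G_{\frac13,\frac13}(1-t^3).$$
By the transformations of Pfaff and Euler, their derivatives are $3F/(1-t^3)$ times $1-t^3$, $-1$, $-t$ and $-t^2$ respectively. These are linearly independent, so \eqref{eq:nemoto} determines the coefficients. This proves (i).

By Theorem \ref{thm:fiber} (i), $\RR''$ is the kernel of $r_\R$ at $t=0$. The regulators of $\xi(\zeta)$ and $\xi_{\rm Hes}$ vanish at $t=0$ by \cite[Theorem 1.1]{N}. So they form a basis of $\RR''$, and (ii) follows.
\end{proof}

\subsection{Relation with the Dwork hypersurfaces}\label{sec:dwork}

The Hesse cubic is also the first of the Dwork hypersurfaces
$$W_t\colon\quad x_1^N+\cdots+x_N^N=Ntx_1\cdots x_N.$$
For odd $N$ the two generalizations are related as follows. The argument is modeled on Aoki's cycles on Fermat varieties \cite{Aoki}. For $N=5$, a related factorization of the zeta function was found in \cite{COV}.

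\begin{ppn}
Let $N=2r+1$, $n=N-2$ and $t\in S$. There is an algebraic correspondence which induces an isomorphism
$$H_1(X_t(\C),\Q)(r-1)\cong H_n(W_t(\C),\Q)^{S_n},$$
where $S_n$ permutes $x_1,\dots,x_n$.
\end{ppn}

\begin{proof}
Put $x=x_{N-1}$, $y=x_N$, $z=-(x_1+\cdots+x_n)$, and
$$P(T)=(1-zT+txyT^2)\prod_{l=1}^n(1-x_lT)=1+c_2T^2+\cdots+c_NT^N.$$
Then $x,y,z,c_2,\dots,c_n$ are weighted homogeneous coordinates on $\PP^{N-1}/S_n$, and $c_N=-tx_1\cdots x_N$. The coefficient of $T^N$ in $\log P(T)$ is $-(D_N(z,txy)+\sum_{l\le n}x_l^N)/N$. Expanding the logarithm in the $c_k$, we see that it also equals $c_N-\sum_{k=2}^rc_kc'_{N-k}$, where $c'_l-c_l$ is a polynomial in $c_2,\dots,c_{l-1}$. So in the coordinates $x,y,z,c_2,\dots,c_r,c'_{r+1},\dots,c'_n$, the quotient $W_t/S_n$ is
$$x^N+y^N-D_N(z,txy)+N\sum_{k=2}^rc_kc'_{N-k}=0.$$

Let $Z$ be its closed subset $c_2=\cdots=c_r=0$. This is a cone over $X_t$. Outside its vertex, which has dimension $r-2$, it is a vector bundle of rank $r-1$ over $X_t$. Hence $H_n(Z)\cong H_1(X_t)(r-1)$, which is pure of weight $-n$.

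Stratify the complement of $Z$ by the first index $k$ with $c_k\ne0$. Setting $c_k=1$ and solving for $c'_{N-k}$ shows that each stratum is the quotient of an affine space by $\mu_k$. So the rational Borel--Moore homology of the complement vanishes in degree $n$, and has weight $-n-1$ in degree $n+1$. By the localization sequence, $H_n(Z)\to H_n(W_t/S_n)$ is an isomorphism.
\end{proof}

Regulators commute with algebraic correspondences. Our elements therefore give elements of $H^{N-1}_\M(W_t,\Q(r+1))$ whose regulators are those of Theorem \ref{thm:formula}. By Theorem \ref{thm:fiber} (i), their real regulators span $H^{N-1}_\D(W_t,\R(r+1))^{S_n}$ for every $t\in S$.

\begin{thebibliography}{99}

\bibitem{Aoki} N. Aoki, \emph{Some new algebraic cycles on Fermat varieties}, J. Math. Soc. Japan \textbf{39} (1987), 385--396.

\bibitem{A1} M. Asakura, \emph{Regulators of $K_2$ of hypergeometric fibrations}, Res. Number Theory \textbf{4} (2018), Art. 22.

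\bibitem{A2} M. Asakura, \emph{A generalization of the Ross symbols in higher $K$-groups and hypergeometric functions I}, arXiv:2003.10652.

\bibitem{AO} M. Asakura and N. Otsubo, \emph{CM periods, CM regulators and hypergeometric functions, I}, Canad. J. Math. \textbf{70} (2018), 481--514.

\bibitem{Be} A. A. Beilinson, \emph{Higher regulators and values of $L$-functions}, J. Soviet Math. \textbf{30} (1985), 2036--2070.

\bibitem{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem{Bl} S. Bloch, \emph{Higher regulators, algebraic $K$-theory, and zeta functions of elliptic curves}, CRM Monograph Series 11, Amer. Math. Soc., 2000.

\bibitem{COV} P. Candelas, X. de la Ossa and F. Rodriguez Villegas, \emph{Calabi--Yau manifolds over finite fields, II}, Fields Inst. Commun. \textbf{38} (2003), 121--157.

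\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{GK} V. Golyshev and M. Kerr, \emph{The arithmetic of Calabi--Yau motives and mobile higher regulators}, arXiv:2409.19549.

\bibitem{GHLL} A. Graham, A. Horawa, P. Lack and Z. Luo, \emph{Classes in $K_2$ of universal elliptic curves}, arXiv:2612.27556.

\bibitem{N} Y. Nemoto, \emph{Regulator of the Hesse cubic curves and hypergeometric functions}, arXiv:2305.12051.

\bibitem{NY} Y. Nemoto and T. Yamauchi, \emph{Regulators on some abelian coverings of $\PP^1$ minus $n+2$ points}, arXiv:2512.24607.

\bibitem{O} N. Otsubo, \emph{On the regulator of Fermat motives and generalized hypergeometric functions}, J. Reine Angew. Math. \textbf{660} (2011), 27--82.

\bibitem{St} J. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976), 229--257.

\bibitem{UU} D. Ulmer and G. Urz\'ua, \emph{Bounding tangencies of sections on elliptic surfaces}, Int. Math. Res. Not. IMRN (2021).

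\end{thebibliography}

\end{document}
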